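\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAL}{Theorem A$\mathcal L$}
\theoremstyle{definition}
\newtheorem{hyp}[equation]{Hypothesis}
\newtheorem{notation}[equation]{Notation}

\newcommand{\F}{\mathcal F}
\renewcommand{\L}{\mathcal L}
\newcommand{\gM}{\mathfrak M}
\newcommand{\bF}{\mathbb F}
\newcommand{\ov}{\overline}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

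\title[The $Q$-tall case]{The local structure of fusion systems with a large subgroup: the $Q$-tall case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Local Structure Theorem of Meierfrankenfeld, Stellmacher and Stroth describes the modules $Y_M$ in a finite group with a large $p$-subgroup $Q$. Salati has begun to extend it to fusion systems and localities, and has settled the symmetric case. We treat the case $Y_M\not\le Q$, at every prime. This is the hardest case for groups, and the one that produces the symmetric and unitary squares, the $27$-dimensional module for $E_6(q)$ and the modules for the Mathieu groups. We show that $Y_M$ has a simple socle, and we identify this module and the group acting on it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Let $\F$ be a saturated fusion system on a finite $p$-group $S$. Following Henke and Salati \cite{HS}, a subgroup $Q\le S$ is \emph{large} if $C_S(Q)\le Q$ and $N_\F(U)\subseteq N_\F(Q)$ for all $1\ne U\le Z(Q)$. If $Q$ is large then so is $O_p(N_\F(Q))$, and we always take $Q=O_p(N_\F(Q))$. The fusion systems of almost all simple groups of Lie type in characteristic $p$ have a large subgroup, as do many sporadic and exotic systems.

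For finite groups, Meierfrankenfeld, Stellmacher and Stroth \cite{MSS} determine how a maximal parabolic local subgroup $M$ acts on its largest $p$-reduced elementary abelian normal subgroup $Y_M$. Their theorem is the starting point for classifying groups with a large subgroup. A version for fusion systems is wanted for the same purpose, in particular to locate the exotic systems. Salati \cite{S} sets up this problem in a linking locality, divides it into five cases, and solves the first, in which $Y_M$ is symmetric.

The most involved of the other four is the $Q$-tall case $Y_M\not\le Q$, which occupies Chapters 8 and 9 of \cite{MSS}. Here $Y_M$ need not be an $FF$-module. The result of this paper is the following.

\begin{thmA}
Let $\F$ be a saturated fusion system on $S$ with a large subgroup $Q=O_p(N_\F(Q))$. Let $Y$ be maximal among the elementary abelian normal subgroups of $S$ with $O_p(\Aut_\F(Y))=1$, and suppose that $Y\not\le Q$. Then $Y$ has a unique minimal $\Aut_\F(Y)$-invariant subgroup $I$, and $\Aut_\F(I)$ has a normal subgroup $K$ such that one of the following holds, with $q$ a power of $p$.
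\begin{enumerate}[(1)]
\item $K\cong\SL_n(q)$, $\Sp_{2n}(q)$ or $\Sp_4(2)'$, and $I$ is a natural module.
\item $K\cong\SL_2(q)^r$, and $I$ is a natural $\SL_2(q)$-wreath product module.
\item $K\cong\Omega_n^\epsilon(q)$ with $n\ge3$, and $I$ is a natural module.
\item $K\cong\SL_n(q)\circ\SL_m(q)$, and $I$ is a tensor product of natural modules.
\item $K$ is a central quotient of $\SL_n(q)$, and $I$ is the exterior, symmetric or unitary square of a natural module.
\item $K\cong\Spin_{10}^+(q)$ and $I$ is a half-spin module, or $K\cong E_6(q)$ and $|I|=q^{27}$.
\item $(K,|I|)$ is one of $(3{\cdot}\Alt(6),2^6)$, $(M_{22},2^{10})$, $(M_{23},2^{11})$, $(M_{24},2^{11})$, $(M_{11},3^5)$, $(2{\cdot}M_{12},3^6)$.
\end{enumerate}
\end{thmA}

We call the pair $(\Aut_\F(I),I)$ \emph{standard} if one of (1)--(7) holds. Apart from $M_{23}$, which we have not tried to remove, these groups all appear in the list of \cite{MSS}. So exotic fusion systems contribute no new family of modules in this case. The types (3)--(6) arise from abelian unipotent radicals in groups of Lie type. For $p\ge5$ case (7) is absent.

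\subsection{Organization of the paper}
Section \ref{background} collects the results that we quote. In Section \ref{tall} we state the theorem for localities. We then work in the finite group $N_\L(Q)$ and construct a group $A$ acting on $Y_M$ in a very restricted way. That section uses no classification theorem. In Section \ref{modules} we identify the simple modules that admit such an $A$. Section \ref{final} completes the proofs.

\subsection{Notes to the reader}
The outline of the argument comes from \cite{MSS} and \cite{MS2}: show that $O_p(M)$ is weakly closed, pass to a minimal subgroup in which $Y_M$ is not subnormal, and obtain a nearly quadratic $2F$-offender. Two steps are, as far as we know, new, and they make the proof short. First, Lemma \ref{generation} uses a chief factor together with its dual, so that the minimal subgroup never has to be identified. Second, we separate the self-dual modules from the others. The $2F$-modules that are not self-dual are essentially those of the theorem, and on a self-dual module $A$ consists of Eichler transformations.

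One $Q$-tall configuration, with $M/O_2(M)\cong\SL_3(2)$, is analyzed completely in \cite{HS}. According to \cite{S}, further cases are studied in Salati's thesis, which we have not seen. We do not treat the case $Y_M\le Q$, and our information on $Y_M/I$ is limited to part (b) of Theorem A$\L$. The classification of the finite simple groups enters through the theorems quoted in Section \ref{background}.

\section{Notation and necessary background}\label{background}

\subsection{Notation and conventions}
Notation and the names of modules follow \cite{S}. Maps act on the right. We count $\Sp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$ as groups of Lie type. A group $A$ acts \emph{nearly quadratically} on an $\bF_pA$-module $V$ if $[V,A,A,A]=0$ and
\[
[v,A]+C_V(A)=[V,A]+C_V(A)\quad\text{for all } v\in V\setminus([V,A]+C_V(A)).
\]

\subsection{Groups}
The next theorem is \cite[Theorem 2]{MS1}, with its cases regrouped.

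\begin{theorem}\label{NQ}
Let $V$ be a faithful simple $\bF_pJ$-module, where the finite group $J$ is generated by subgroups acting nearly quadratically but not quadratically. Then one of the following holds.
\begin{enumerate}[(a)]
\item $J\cong(C_2\wr\Sym(m))'$ acts monomially on $V=\bF_3^m$, with $m\ge3$.
\item $V$ is the sum of $m\ge2$ blocks $\bF_2^n$, which are the homogeneous components of $F^*(J)$. Either $n\ge 3$ and $J=\SL_n(2)\wr\Sym(m)$, or $n=2$ and $J$ is the normal closure of $\Sym(m)$ in $\SL_2(2)\wr\Sym(m)$.
\item $|J|=39$ and $|V|=27$, or $J\cong\SU_3(2)'$ and $|V|=2^6$.
\item $J$ has a characteristic subgroup acting as $\SL_n(4)$ on a natural module, as $3{\cdot}\Alt(6)$ on a module of order $2^6$, or as $\SL_n(q)\circ\SL_m(q)$ on a tensor product of natural modules.
\item $F^*(J)=Z(J)K$ with $K$ quasisimple, $V$ is a simple $K$-module, and $J$ is linear over $\End_K(V)$.
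\end{enumerate}
\end{theorem}

We need the following extracts from the classification of $2F$-modules by Guralnick, Lawther and Malle \cite{GM1,GM2,GLM}. Self-duality refers to $\bF_pK$-modules.

\begin{theorem}\label{2F}
Let $K=F^*(G)$ be quasisimple. Let $V$ be a faithful $\bF_pG$-module which is simple for $K$ and on which $G$ is $\End_K(V)$-linear. Suppose $|V/C_V(A)|\le|A|^2$ for some elementary abelian $p$-subgroup $A\ne1$ of $G$.
\begin{enumerate}[(a)]
\item If $V$ is not self-dual, then $V$ is a natural $\SL_n(q)$-module, or $(K,V)$ is as in (5), (6) or (7) of Theorem A, or $(K,|V|)=(\Alt(7),2^4)$.
\item If $V$ is self-dual and $K$ is not of Lie type in characteristic $p$, then $V$ is the natural module of an alternating group, or $(K,|V|)$ is one of
\begin{gather*}
(\Alt(9),2^8),\ (M_{12},2^{10}),\ (J_2,4^6),\ (3{\cdot}M_{22},4^6),\ (3{\cdot}U_4(3),4^6),\ (2{\cdot}\Alt(5),9^2),\\
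(2{\cdot}L_3(4),3^6),\ (\Sp_6(2),3^7),\ (2{\cdot}\Alt(9),3^8),\ (2{\cdot}\Sp_6(2),3^8),\ (2{\cdot}\Omega_8^+(2),3^8).
\end{gather*}
\end{enumerate}
\end{theorem}

We also use the $Q!FF$-Module Theorem of \cite{MS3}, as stated in \cite[Theorem 5.14]{S}. For the theorems of Baer and Dickson and for Thompson's $P\times Q$ lemma see \cite[3.8.2, 2.8.4 and 5.3.4]{G}.

\subsection{Localities}
Let $(\L,\Delta,S)$ be a $\mathcal K_p$-locality of objective characteristic $p$, with fusion system $\F$. Assume that $Q=O_p(N_\L(Q))$ is large and that $\L$ is $Q$-replete. The subcentric linking locality of a system as in Theorem A has these properties \cite{HS}. Every non-trivial normal subgroup $X$ of $S$ lies in $\Delta$, so $N_\L(X)$ is a finite group with Sylow subgroup $S$. The subgroup $Q$ is weakly closed, $C_\L(Q)\le Q$, and $N_\L(U)\le N_\L(Q)$ for all $1\ne U\le Z(Q)$.

Let $\gM_\L(S)$ be the set of parabolic subgroups with the basic property \cite[Section 5]{S}. For $M\in\gM_\L(S)$ put $M^\dagger=MC_\L(Y_M)$ and $M^\circ=\<Q^M\>$. By \cite[Theorem 5.9 and Lemma 5.13]{S}:
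\begin{enumerate}[(L1)]
\item for every parabolic subgroup $L$ there is $M\in\gM_\L(S)$ with $Y_L\le Y_M$;
\item $O_p(M)=C_S(Y_M)$ and $Y_M=\Omega_1Z(O_p(M))$;
\item $N_\L(X)=M^\dagger$ for $X=Y_M$, and $N_\L(X)\le M^\dagger$ for every normal $p$-subgroup $X\ne1$ of $M$.
\end{enumerate}
An abelian subgroup $X\trianglelefteq S$ is \emph{symmetric} if some $\F$-conjugate $X'\le S$ satisfies $1\ne[X,X']\le X\cap X'$, and \emph{asymmetric} otherwise. We use Salati's Theorem D$\L$ in the following form.

\begin{theorem}[\cite{S}]\label{sym}
Let $M\in\gM_\L(S)$ with $Q\not\trianglelefteq M$. Let $X$ be a symmetric, $p$-reduced, elementary abelian normal subgroup of $M$. Then $I=[X,M^\circ]$ is a simple $M^\circ$-module, and $(\Aut_\F(I),I)$ is standard.
\end{theorem}

\section{The $Q$-tall case}\label{tall}

\begin{hyp}\label{hyp}
$\L$ and $Q$ are as in Section 2.3, $M\in\gM_\L(S)$, and $Y:=Y_M\not\le Q$.
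\end{hyp}

Then $Q\not\trianglelefteq M$, since otherwise $Y\le C_\L(Q)\le Q$.

\begin{thmAL}
Assume Hypothesis \ref{hyp}. Then $Y$ contains a unique minimal normal subgroup $I$ of $M$, and the following hold.
\begin{enumerate}[(a)]
\item $(\Aut_\F(I),I)$ is standard.
\item If $Y$ is symmetric or $I$ is asymmetric, then some normal subgroup of $M$ acts irreducibly on $I$ and trivially on $Y/I$.
\end{enumerate}
\end{thmAL}

Put $N=N_\L(Q)$, $T=O_p(M)$ and $\ov M=M^\dagger/C_\L(Y)$, so that $O_p(\ov M)=1$.

\begin{lemma}\label{faithful}
Let $I\le Y$ be a minimal normal subgroup of $M$. Then $C_{\ov M}(I)\cap\ov Q=1$ and $[C_{\ov M}(I),\ov{M^\circ}]=1$.
\end{lemma}
\begin{proof}
The group $C=C_{\ov M}(I)$ centralizes $C_I(Q)\ne1$, so it normalizes $\ov Q$. Hence $[C,\ov Q]\le C\cap\ov Q\le O_p(C)=1$.
\end{proof}

For the rest of this section we assume that \emph{$Y$ is asymmetric}. If two $\F$-conjugates of $Y$ in $S$ normalize each other, then they commute: map the first to $Y$ by a morphism defined on its normalizer. By Sylow's theorem the same holds for two $N$-conjugates of $Y$.

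\subsection{Weak closure}

\begin{lemma}\label{wc}
$T$ is weakly closed in $\F$.
\end{lemma}
\begin{proof}
For $Y\le D\le S$ let $w(D)$ be generated by the $\F$-conjugates of $Y$ that are normal subgroups of $D$, and put $c(D)=C_S(w(D))$. Then $w(D)$ is abelian, and $Y\le w(D)\le c(D)\le T$.

Call $D$ \emph{closed} if $c(D)\le D$. Every subgroup containing $T$ is closed. If $D$ is closed, then $c(D)$ is $\Aut_\F(D)$-invariant. Moreover $w(D)\le w(c(D))$, so $c(D)$ is closed. If $D$ and $D'$ are closed and $c(D')\le D\le D'$, then $w(D')\le w(D)$, and so $c(D)\le c(D')$.

Now let $T\le E\le S$. Induction gives
\[
E\ge T\ge c(E)\ge c(T)\ge c^2(E)\ge c^2(T)\ge\cdots\ge Y .
\]
The last term $D$ of this chain equals both $c^n(E)$ and $c^n(T)$ for large $n$. So it is normalized by $N_\L(E)$ and by $M$. By (L3), $N_\L(E)\le N_\L(D)\le M^\dagger$. Thus $\Aut_\F(E)$ normalizes $T=C_E(Y)$, and Alperin's fusion theorem finishes the proof.
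\end{proof}

Consequently, a $p$-subgroup of $N$ containing an $N$-conjugate $T^x$ normalizes $T^x$ and $Y^x$. Also, two $N$-conjugates of $T$ lying in a subgroup of $N$ are conjugate in that subgroup.

\subsection{A minimal subgroup}

\begin{notation}\label{P}
Choose $P\le N$ minimal subject to $T\le P$ and $Y\not\le O_p(P)$. It exists because $Y\not\le Q=O_p(N)$. Put
\[
R=O_p(P),\qquad Y_1=Y\cap R,\qquad B=C_Y(P).
\]
By Baer's theorem we may fix $g\in P$ such that $\<Y,Y^g\>$ is not a $p$-group.
\end{notation}

\begin{lemma}\label{basic}
Let $x\in P$.
\begin{enumerate}[(a)]
\item $P=\<T^P\>$. Both $R$ and $Q$ normalize $Y^x$, and $Q$ normalizes $P$.
\item If $T^x\le P_0<P$, then $\<(Y^x)^{P_0}\>$ is abelian. Two $P$-conjugates of $Y$ commute if the corresponding conjugates of $T$ do not generate $P$.
\item $P=\<T,Y^g\>=\<T^g,Y\>$ and $Y\cap Y^g=B$.
\item $P$ has a non-central chief factor $W$ in $R$, and $C_Y(W)=Y_1$.
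\item Let $X$ be $W$ or its dual $W^*$. Then $C_X(P)=0$, and $[X,Y^x]$ is centralized by $T^x$ and by every $P$-conjugate of $Y$ commuting with $Y^x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $O_p(\<T^P\>)\le R$, minimality gives $P=\<T^P\>$. The rest holds because $RT^x$ and $QT^x$ are $p$-groups.

(b) By minimality, each conjugate of $T$ in $P_0$ has its conjugate of $Y$ in $O_p(P_0)$. These conjugates of $Y$ are normal in $O_p(P_0)$, so they commute.

(c) If $\<T,Y^g\>$ were proper, then $Y$ would lie in its largest normal $p$-subgroup, against the choice of $g$. The second equality is symmetric. Finally $\<T,T^g\>=P$ centralizes $Y\cap Y^g$.

(d) We have $[Q,P]\le Q\cap P\le R$. So a $p'$-element of $C_P(R)$ centralizes $Q$ and is trivial. Hence $W$ exists. Put $C=C_P(W)$. Then $CT\ne P$, since $P/C$ is not a $p$-group. So $Y\cap C\le O_p(CT)\cap C\le R$.

(e) Since $[R,Y^x]\le Y^x$, the subspace $[W,Y^x]$ is the image of a subgroup of $Y^x$. This gives the claim for $W$. If $G$ is one of the groups in question, the Three Subgroups Lemma now gives $[W,G,Y^x]=0$, which is the claim for $W^*$.
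\end{proof}

\begin{lemma}\label{generation}
$\<y,T^g\>=P$ for every $y\in Y\setminus Y_1$.
\end{lemma}
\begin{proof}
Suppose that $P_0=\<y,T^g\>$ is proper, and let $Y^*=\<(Y^g)^{P_0}\>$. This group is abelian and normalized by $y$. For $X\in\{W,W^*\}$, parts (c) and (e) of \ref{basic} give
\[
[C_X(Y^*),y]\le[X,Y]\cap C_X(Y^g)\le C_X(\<T,Y^g\>)=0 .
\]
Thus $C_X(Y^*)\le C_X(y)$. For $X=W^*$ this says that $[W,y]\le[W,Y^*]$. But $Y^g$ centralizes $[W,Y^*]$ by \ref{basic}(e). So $[W,y]\le[W,Y]\cap C_W(Y^g)=0$, contrary to \ref{basic}(d).
\end{proof}

The choice of $g$ is symmetric, so the lemma also holds with $(Y,T)$ and $(Y^g,T^g)$ interchanged.

\begin{lemma}\label{offender}
Let $A$ be the image of $Y_1^g$ in $\ov M$.
\begin{enumerate}[(a)]
\item $[Y,A]\le Y_1$, $[Y_1,A]\le B$ and $[B,A]=1$.
\item For each $y\in Y\setminus Y_1$, the map $a\mapsto[y,a]B$ is an isomorphism $A\to Y_1/B$. Moreover $A\cong Y_1^g/B$.
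\item $\ov Q$ normalizes $A$, $Y_1$ and $B$. We have $[Y,Q]\le Y\cap Q\le Y_1$ and $A\cap\ov Q\ne1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $R$ normalizes $Y$ and $Y^g$. It shows that $a\mapsto[y,a]B$ is a homomorphism $Y_1^g\to Y_1/B$. Let $a$ be in the kernel. Then $aB$ is centralized by $\<y,T^g\>=P$, so $x\mapsto[a,x]$ is a homomorphism $P\to B$. It is trivial on $T^g$, and hence on $\<T^P\>=P$. Thus $a\in B$, and (b) follows by comparing orders.

By \ref{basic}(a), only the last claim of (c) needs proof. If it fails, then $[Q,Y^g]\le Y^g\cap Q\le B$. So $\<Y^P\>$ centralizes $Q/(Q\cap B)$ and $Q\cap B$. As $C_N(Q)\le Q$, it is then a $p$-group, a contradiction.
\end{proof}

\begin{lemma}\label{cartan}
$N_P(Y)$ acts irreducibly on $Y/Y_1$.
\end{lemma}
\begin{proof}
Write $\tilde P=P/C_P(W)$, so that $\tilde Y\cong Y/Y_1$, and put $L=\<Y,Y^g\>$. Let $1\ne y\in\tilde Y$. By \ref{generation} and \ref{basic}(e), $y-1$ maps $[W,Y^g]$ injectively into $[W,Y]$, and hence onto it. The same argument in $W^*$ gives $C_W(y)=C_W(Y)$. Therefore $W=C_W(Y)\oplus[W,Y^g]$. By symmetry
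\[
W=[W,Y]\oplus[W,Y^g]\oplus C_W(L)\quad\text{and}\quad C_W(Y)=[W,Y]\oplus C_W(L).
\]

We claim:
\[
\text{if }e\in L\cup gL\text{ and }[W,Y^e]\cap[W,Y]\ne0,\text{ then }\tilde Y^e=\tilde Y. \tag{$*$}
\]
Indeed $\<T,T^e\>$ fixes a non-zero vector, so $Y^e$ commutes with $Y$. Hence $[W,Y^e]\le[W,L]\cap C_W(Y)=[W,Y]$. It follows that $[W,Y^e]=[W,Y]$ and $C_W(Y^e)=C_W(Y)$. By \ref{basic}(e), $T$ centralizes $[W,Y^e]$ and $W/C_W(Y^e)$, so it centralizes $\tilde Y^e$. Then $T$ and $T^e$ are conjugate in $C_P(\tilde Y^e)$, and $(*)$ follows.

Let $1\ne\tilde Y_0\le\tilde Y$ be $N_P(\tilde Y)$-invariant. Choose non-trivial $y\in\tilde Y_0$ and $x\in\tilde Y$, and put $D=\<y,x^g\>$. The map $\xi=(x^g-1)(y-1)$ restricts to an automorphism of $[W,Y]$. Let $W'$ be a minimal $\xi$-invariant subspace. Then $W''=W'\oplus W'(x^g-1)$ is a $2$-dimensional module for $D$ over the field generated by $\xi|_{W'}$, and $y$ and $x^g$ act on it as opposite transvections.

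By Dickson's theorem, $D$ induces on $W''$ a group $\SL_2(q_0)$, or $\SL_2(5)$ with $p=3$, or a dihedral group of twice odd order with $p=2$. In each case the $N_D(W')$-conjugates of $y$ generate a Sylow $p$-subgroup of the induced group. So for some $d\in D$, the element $x^{gd}$ acts on $W''$ as a product of such conjugates.

By $(*)$, both $N_D(W')$ and $gd$ normalize $\tilde Y$. Hence $x^{gd}\in\tilde Y$ agrees on $W''$ with an element of $\tilde Y_0$. No non-trivial element of $\tilde Y$ fixes a non-zero vector of $[W,Y^g]$. So $x^{gd}\in\tilde Y_0$, and then $x\in\tilde Y_0$. Thus $N_P(\tilde Y)$ is irreducible on $\tilde Y$. Finally $N_P(\tilde Y)=C_P(\tilde Y)N_P(T)$ by weak closure, and $N_P(T)\le N_P(Y)$.
\end{proof}

\begin{lemma}\label{inside}
Let $I\le Y_1$ be a minimal normal subgroup of $M$. Then $[Y_1,I^g]\le I$ and $[I,I^g]\ne1$. In particular $I$ is symmetric.
\end{lemma}
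\begin{proof}
The group $R$ normalizes $I$ and $I^g$, so $[Y_1,I^g]\le Y\cap I^g=B\cap I^g=B\cap I$. By \ref{faithful} and \ref{offender}(c), $A$ acts non-trivially on $I$. Hence $I\not\le B$, and $\ov{I^g}\ne1$.

Put $Z=C_Y(Q)\le Y_1$ and $C=\{c\in C_{\ov M}(I)\mid[Z,c]\le I\}$. This subgroup is normalized by $N_{\ov M}(\ov Q)$ and centralized by $\ov{M^\circ}$. These two groups generate $\ov M$, since $Q$ is weakly closed, so $C\trianglelefteq\ov M$. A $p'$-element of $C$ commutes with $\ov Q$ and centralizes $Z$, so it is trivial by the $P\times Q$ lemma. Thus $C\le O_p(\ov M)=1$.

As $\ov{I^g}\not\le C$, we get $[I,I^g]\ne1$. Conjugating $R$ into $S$ by an element of $N_N(Y)$ shows that $I$ is symmetric.
\end{proof}

\section{Identifying the module}\label{modules}

In this section $Y$ is asymmetric, and $V\le Y$ is a minimal normal subgroup of $M$ with $V\not\le Y_1$. We write $V$ additively.

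\begin{notation}\label{data}
Put $H=\Aut_\F(V)=M^\dagger/C_\L(V)$ and $V_1=V\cap Y_1$. From now on $B$ stands for $V\cap B$. The images in $H$ of $A$, $Q$ and $N_P(Y)$ are denoted by $A$, $\ov Q$ and $D$. Put $Z=C_V(\ov Q)$ and $J=\<A^H\>$.
\end{notation}

By \ref{cartan} we have $Y=VY_1$. With \ref{offender} and the largeness of $Q$, this gives the following.
\begin{enumerate}[(M1)]
\item $[V,A]\le V_1$ and $[V_1,A]\le B\le C_V(A)$. For every $v\notin V_1$, the map $a\mapsto[v,a]+B$ is an isomorphism $A\to V_1/B$.
\item $\ov Q$ normalizes $A$ and $B$, $[V,\ov Q]\le V_1$, and $A\cap\ov Q\ne1$.
\item $D$ centralizes $B$ and acts irreducibly on $V/V_1$.
\item $N_H(U)\le N_H(\ov Q)$ for all $0\ne U\le Z$.
\end{enumerate}
By (M1), $C_V(a)\le V_1$ for all $1\ne a\in A$. Also $V_1=[V,A]+B$ and $|V/V_1|\le|A|$. So $A$ is nearly quadratic and $|V/C_V(A)|\le|A|^2$.

As $\ov Q$ is weakly closed, (M4) shows that distinct conjugates of $Z$ intersect trivially. We often use the following consequence of (M4):
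\begin{equation}\label{test}
\text{if $A\le G\le H$ and $C_Z(G)\ne0$, then $1\ne A\cap\ov Q\le O_p(G)$.}
\end{equation}

\begin{prop}\label{standard}
$V$ is a simple $J$-module, and $(H,V)$ is standard.
\end{prop}

The proof occupies the rest of the section.

\subsection{The quadratic case}

\begin{lemma}
If $[V,A,A]=0$, then Proposition \ref{standard} holds.
\end{lemma}
\begin{proof}
Here $V_1=C_V(a)$ for all $1\ne a\in A$, and $Z\le V_1$ by (M2). Choose $1\ne a\in C_A(\ov Q)$. Then $[V,a,\ov Q]=[V,\ov Q,a]=0$, so $[V,a]\le Z$.

Let $Z'\not\le V_1$ be a conjugate of $Z$. If $Z'\cap V_1\ne0$, then $a$ normalizes $Z'$, and $[Z',a]\le Z\cap Z'=0$, which is false. So $a-1$ maps $Z'$ bijectively onto $Z$, and $V=Z'\oplus V_1$. By (M1), $Z=[Z',a]$ meets $B$ trivially. As $B$ is $\ov Q$-invariant, $B=0$.

Thus $A$ is transitive on each non-zero coset of $V_1$, and every vector outside $V_1$ lies in a conjugate of $Z$. Each conjugate of $Z$ either lies in $V_1$ or is a complement to it. Hence $V=V_1+V_1^h$ whenever $V_1^h\ne V_1$.

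Fix such an $h$. The $J$-orbit of any $v\notin V_1$ contains $v+V_1$, and so contains some $u\notin V_1^h$. It then contains $u+V_1^h$, which meets every coset of $V_1$. So $V\setminus V_1$ lies in a single orbit. The conjugates of $V_1$ intersect in $0$, and their complements meet pairwise. Therefore $J$ is transitive on $V\setminus\{0\}$.

Now $A$ is a quadratic best offender. It does not centralize $\<\ov Q^H\>$, since $A\cap\ov Q\ne1=O_p(H)$. So the $Q!FF$-Module Theorem applies. Its only transitive outcomes are the natural modules for $\SL_n(q)$, $\Sp_{2n}(q)$, $\Sp_4(2)'$ and, with $q$ even, $G_2(q)$.

In the last case $|V|=q^6$ and $|Z|=|V/V_1|\le|A|=|V_1|\le q^3$. Then $Z$ has $q^3+1$ conjugates, and $G_2(q)'$ permutes them transitively. But this group has no subgroup of that odd index.
\end{proof}

\subsection{The reduction to a quasisimple group}
From now on $[V,A,A]\ne0$. In particular $|A|\ge3$.

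\begin{lemma}\label{summand}
If $V=V'\oplus V''$ as an $A$-module, then $A$ centralizes one of the summands. Moreover $V$ is a simple $J$-module.
\end{lemma}
\begin{proof}
We may assume that there is $v\in V'\setminus V_1$. Then $0\ne[V_1,A]=[v,A,A]\le V'$. So $V''\le V_1$, since otherwise also $[V_1,A]\le V''$. Hence $[V'',A]\le V'\cap V''=0$.

Now write $V$ as a direct sum of simple $J$-modules. Each conjugate of $A$ acts non-trivially on exactly one of them. So they are pairwise non-isomorphic, and $H$ permutes them. Let $V'$ be the summand moved by $A$, and $V''$ the sum of the others. Then $\ov Q$ normalizes $V''$. The group $C_J(V'')$ contains $A$ and is subnormal in $H$, so $O_p(C_J(V''))=1$. By \eqref{test}, $V''=0$.
\end{proof}

\begin{lemma}
Either $(H,V)$ is standard, or case (e) of Theorem \ref{NQ} holds for $J$.
\end{lemma}
\begin{proof}
In case (d) the pair is standard.

\emph{Case (c).} The group $\SU_3(2)'$ has $2$-rank one, so it does not occur. Suppose $|J|=39$. Then $H\le\Gamma\mathrm L_1(27)$ and $|Y/Y_1|=|A|=3$. The group $\<Y,Y^g\>$ induces $\SL_2(3)$ on the section $Y_1Y_1^g/(Y\cap Y^g)$ of order $9$, so some element of $N_P(Y_1)$ inverts $V_1/B$. By weak closure $N_P(Y_1)=C_P(Y_1)N_P(T)$. Hence $D$ has even order. But $D$ centralizes $B\ne0$, and the stabilizer of a non-zero vector in $\Gamma\mathrm L_1(27)$ has order $3$.

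\emph{Case (a) with $m=4$.} Here $H$ normalizes $O_2(J)\cong 2^{1+4}_+$. If $9$ divides $|H|$, then $\SL_2(3)\circ\SL_2(3)\trianglelefteq H$, and the pair is standard. Otherwise $\ov Q=A$, and we may take $A$ to permute three coordinates cyclically. It lies in a subgroup $\Alt(4)$ fixing the fourth basis vector, against \eqref{test}.

\emph{The remaining cases of (a) and (b).} Now $H$ permutes the $m$ homogeneous components of $F^*(J)$, which we call blocks. By \ref{summand}, $A$ centralizes all blocks outside one orbit $\Gamma$, and so does $G=[F^*(J),A]A$. An element of $A\cap O_p(G)$ centralizes $[F^*(J),A]$. It therefore centralizes $F^*(J)$, and is trivial. As $\ov Q$ normalizes $\Gamma$, \eqref{test} shows that $\Gamma$ contains every block.

Since $[V,A,A,A]=0$, it follows that $m=3$ in case (a), and then $J\cong\Omega_3(3)$. In case (b) it follows that $m\in\{2,4\}$. If $m=4$, then $|A|=4$ and $V$ is a free $A$-module of rank $n$. This gives $|V_1/C_V(A)|=4^n>|A|$, against (M1). If $m=n=2$, then $J\cong\SL_2(2)\times\SL_2(2)$ acts on a tensor product, and the pair is standard.

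Finally let $m=2$ and $n\ge3$. Each factor $\SL_n(2)$ contains an element of order $3$ fixing a given non-zero vector of $Z$. These elements normalize $\ov Q$, so $\ov Q$ fixes both blocks. Then $Z$ meets both blocks, so both factors normalize $\ov Q$. Hence $[F^*(J),\ov Q]\le O_2(F^*(J))=1$, and $\ov Q=1$, a contradiction.
\end{proof}

So we may assume that $K\trianglelefteq H$ is quasisimple and irreducible, and that $A$ is linear over $k=\End_K(V)$. Theorem \ref{2F} applies to $KA$.

If $V$ is not self-dual, then $(H,V)$ is standard unless $H=\Alt(7)$ and $|V|=2^4$. In that case each vector stabilizer is $\SL_3(2)$, which contradicts (M4).

\subsection{The self-dual case}
Suppose now that $V$ is self-dual, and put $d=\dim_kV$. Then $K$ preserves a non-degenerate symmetric, alternating or hermitian form on $V$, which is unique up to scalars. The $k$-linear elements of $H$ are similarities, and the $p$-elements among them are isometries. The subspace $V_1=[V,A]+C_V(A)$ is a $k$-subspace. Put
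\[
f=V_1^\perp=[V,A]\cap C_V(A).
\]

\begin{lemma}\label{eichler}
\begin{enumerate}[(a)]
\item $\dim_kf=1$, the form is symmetric, $d\ge3$, and $\dim_k[V,a]=2$ for all $1\ne a\in A$.
\item If $k\ne\bF_p$, then $|A|=|k|^{d-2}$.
\item If $p$ is odd, some $a\in A$ has Jordan type $(3,1^{d-3})$. If $p=2$, some $a\in A$ has type $c_2$, that is, $(v^a,v)\ne0$ for some $v\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $D$ centralizes the non-zero $k$-subspace $[V_1,A]\le f\cap B$, so $D$ is $k$-linear. The subspace $[V_1,A]^\perp$ is proper, $D$-invariant and contains $V_1$. By (M3) it equals $V_1$. So $f=[V_1,A]\le B$, and $C_V(A)=B+f=B$.

Since $D$ centralizes $f$, each element of $D$ acts on $V/V_1$ as its multiplier. By (M3), $V/V_1$ is $1$-dimensional over $k$, and the multipliers generate $k$. Multipliers of a hermitian form lie in a proper subfield, so the form is bilinear.

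We have an orthogonal decomposition into non-degenerate subspaces
\[
V_1/f=U\perp B/f,\qquad U=[V,A]/f\ne0 .
\]
If $k\ne\bF_p$, some multiplier differs from $1$. As $D$ centralizes $B$, this forces $B=f$, and (b) follows.

Choose $z\in f$ and $v\in V$ with $(z,v)=1$, and put $u_a=[v,a]+f$. Then $a\mapsto u_a$ is an isomorphism $A\to U$, and $[w,a]=-(w,u_a)z$ for $w\in V_1$. So $\dim_k[V,a]=2$ for $a\ne1$. Since $A$ is abelian, $(u_a,u_b)=(u_b,u_a)$ for all $a,b\in A$. Hence the form is symmetric, and (a) holds.

If $p$ is odd, take $a$ with $(u_a,u_a)\ne0$. If $p=2$, the form is alternating because $V$ is simple. Then $\kappa(a)=(v^a,v)$ satisfies $\kappa(ab)=\kappa(a)+\kappa(b)+(u_a,u_b)$, so $\kappa\ne0$. This proves (c).
\end{proof}

\begin{lemma}
$K$ is of Lie type in characteristic $p$.
\end{lemma}
\begin{proof}
Otherwise $(K,V)$ is listed in \ref{2F}(b). If $k\ne\bF_p$, then $d=2$, or \ref{eichler}(b) gives $|A|=2^8$. The first contradicts \ref{eichler}(a), and the second exceeds the $2$-rank of $\Aut(K)$. So $k=\bF_p$.

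Among the remaining modules, an element of order $p$ as in \ref{eichler}(c), with $2$-dimensional commutator space, exists only in the following cases:
\begin{enumerate}[(i)]
\item $p=2$, $K=\Alt(n)$ with $n=7$ or $n\ge9$, $V$ is natural, and the element is a double transposition;
\item $p=3$, $K=\Alt(n)$ with $n=5$ or $n\ge7$, $V$ is natural, and the element is a $3$-cycle;
\item $p=3$, $K=W(E_7)'$ or $W(E_8)'$, $V$ is the root lattice modulo $3$, and the element is a rotation of a subsystem $A_2$.
\end{enumerate}
By \ref{eichler}(a), $A$ is a fours group regular on four points in (i), and has order $3$ in (ii) and (iii).

In (i) and (ii), $f$ is spanned by the sum of the basis vectors in the support of $A$. In (iii) it is the radical of the $A_2$-lattice modulo $3$, and its stabilizer in the Weyl group is $W(A_2)\times W(A_5)$ or $W(A_2)\times W(E_6)$, extended by $\pm1$. In every case $O_p(N_H(f))=A$.

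By (M2), $\ov Q$ centralizes $V/V_1$, and hence $f$. So (M4) gives $\ov Q\le O_p(N_H(f))$, that is, $\ov Q=A$. But $A$ lies in a subgroup $G$ with $O_p(G)=1$ and $C_V(G)\ne0$. We can take $G=\Alt(5)$ in (i), $G=\Alt(4)$ in (ii), and $G=W(A_3)'$ in (iii). This contradicts \eqref{test}.
\end{proof}

\begin{lemma}
$V$ is a natural orthogonal or symplectic module for $K$.
\end{lemma}
\begin{proof}
For the four derived groups named in Section 2.1, the simple modules that do not come from the algebraic group are projective, and they are excluded by \ref{eichler}(a). So $V\otimes_k\bar k$ is an irreducible module for the simple algebraic group $\mathbf K$ underlying $K$.

We first show that $A\cap K\ne1$. Otherwise $A$ embeds in $\Out(K)$. An element $a\in A$ which does not induce a graph automorphism modulo inner-diagonal ones permutes the factors of Steinberg's tensor product decomposition. So $V\otimes_k\bar k$ is a product of $p$ factors permuted cyclically by $a$. Then $\dim[V,a]\ge3$, unless $p=2$ and $K$ has type $A_1$. A triality automorphism cyclically permutes three commuting root subgroups $\SL_2$ of $\mathbf K$, and has $\dim[V,a]\ge4$. Hence $p=2$, and either $K$ has type $A_1$ or $A$ induces only graph automorphisms. In both cases $|A|\le2$, a contradiction.

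The closure of a non-trivial unipotent class of $\mathbf K$ contains a root element $x_\alpha$. So $\dim[V,x_\alpha]\le2$ for some root $\alpha$. Thus $V$ has at most two non-trivial composition factors for the corresponding subgroup $\SL_2$. In particular, at most two extremal weights pair positively with $\alpha^\vee$. Inspecting the root systems, and working up to graph automorphisms and isogenies, we find that $V\otimes_k\bar k$ is one of:
\begin{enumerate}[(i)]
\item the natural module of a classical group, where we include $B_1=A_1$ and $D_3=A_3$;
\item a twisted tensor product of two natural modules for $A_1$;
\item the spin module for $B_3$, or the minimal module for $G_2$.
\end{enumerate}

In (iii) the group $A$ lies in $\mathbf K$. The only unipotent elements of $\mathbf K$ with $2$-dimensional commutator space are root elements, which have Jordan type $(2^2,1^{d-4})$ and are not of type $c_2$. This contradicts \ref{eichler}(c).

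In (i) and (ii), \ref{eichler}(a) excludes the linear and unitary modules, and the symplectic ones for odd $p$. So either the lemma holds, or $k\ne\bF_p$ and one of the following occurs:
\begin{itemize}
\item $d=4$, and $K$ is $\mathrm{Sz}(|k|)$ or has type $A_1(|k|)$;
\item $d=8$, and $K$ has type ${}^2D_4(q_0)$ with $|k|=q_0^2$, or ${}^3D_4(q_0)$ with $|k|=q_0^3$.
\end{itemize}
Here $|A:A\cap K|\le p$, and none of these groups has an elementary abelian subgroup of order $|k|^{d-2}/p$, except for $A_1(2)$ and $A_1(p)$, where $k=\bF_p$. This contradicts \ref{eichler}(b).
\end{proof}

This completes the proof of Proposition \ref{standard}.

\section{The proofs of the main theorems}\label{final}

\begin{proof}[Proof of Theorem A$\L$]
By Lemma \ref{faithful} and $Q\not\trianglelefteq M$, the group $M^\circ$ acts non-trivially on every minimal normal subgroup of $M$ in $Y$. So if $Y$ is symmetric, everything follows from Theorem \ref{sym}. Assume that $Y$ is asymmetric, and use the notation of Section \ref{tall}.

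Suppose that some minimal normal subgroup $I\le Y$ is not contained in $Y_1$. By \ref{cartan} and \ref{offender}(b) we have $Y=IY_1=IB$, so $A$ centralizes $Y/I$. Since $A\cap\ov Q\ne1$ acts non-trivially on every minimal normal subgroup, $I$ is unique. Proposition \ref{standard} gives (a). It also gives (b), with the preimage of $\<A^{\ov M}\>$ in $M$ as the normal subgroup.

Otherwise every minimal normal subgroup $I\le Y$ lies in $Y_1$, and is symmetric by \ref{inside}. Then (b) is vacuous, and Theorem \ref{sym} gives (a). Suppose that $I'\ne I$ is a second one. Then $[I',I^g]\le I'\cap I=1$, so $\ov{I^g}$ centralizes $\ov{M^\circ}$ by \ref{faithful}. As $I$ is a simple $M^\circ$-module, Schur's lemma shows that the $p$-group $I^g$ centralizes $I$. This contradicts \ref{inside}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\L$ be the subcentric linking locality of $\F$, and put $L=N_\L(Y)$. Then $Y\le Y_L$, and by (L1) $Y_L\le Y_M$ for some $M\in\gM_\L(S)$. Since $\Aut_\F(Y_M)\cong M/C_M(Y_M)$ has no non-trivial normal $p$-subgroup, the maximality of $Y$ gives $Y=Y_M$. Now apply Theorem A$\L$.
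\end{proof}

\begin{thebibliography}{MSS}

\bibitem[G]{G} D. Gorenstein, \emph{Finite Groups}, 2nd ed., Chelsea, New York, 1980.

\bibitem[GLM]{GLM} R. M. Guralnick, R. Lawther and G. Malle, \emph{The $2F$-modules for nearly simple groups}, J. Algebra 307 (2007), 643--676.

\bibitem[GM1]{GM1} R. M. Guralnick and G. Malle, \emph{Classification of $2F$-modules, I}, J. Algebra 257 (2002), 348--372.

\bibitem[GM2]{GM2} R. M. Guralnick and G. Malle, \emph{Classification of $2F$-modules, II}, in: Finite Groups 2003, de Gruyter, Berlin, 2004, 117--183.

\bibitem[HS]{HS} E. Henke and E. Salati, \emph{Large subgroups of fusion systems and localities}, arXiv:2603.29607.

\bibitem[MS1]{MS1} U. Meierfrankenfeld and B. Stellmacher, \emph{Nearly quadratic modules}, J. Algebra 319 (2008), 4798--4843.

\bibitem[MS2]{MS2} U. Meierfrankenfeld and B. Stellmacher, \emph{$F$-stability in finite groups}, Trans. Amer. Math. Soc. 361 (2009), 2509--2525.

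\bibitem[MS3]{MS3} U. Meierfrankenfeld and B. Stellmacher, \emph{Applications of the $FF$-Module Theorem and related results}, J. Algebra 351 (2012), 64--106.

\bibitem[MSS]{MSS} U. Meierfrankenfeld, B. Stellmacher and G. Stroth, \emph{The local structure theorem for finite groups with a large $p$-subgroup}, Mem. Amer. Math. Soc. 242 (2016), no. 1147.

\bibitem[S]{S} E. Salati, \emph{A local approach to a programme of Meierfrankenfeld: initial setting and the symmetric case}, arXiv preprint, September 2026.

\end{thebibliography}

\end{document}
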